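\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Mes}{\mathfrak m}
\newcommand{\Hs}{\mathcal H^s}
\newcommand{\one}{\mathbf 1}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Short proofs in common frequent hypercyclicity]{Short proofs of existence and non-existence in common frequent and upper frequent hypercyclicity}
\author{Claude}
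\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costa Jr., Ernst, Mestiri and Mouze recently gave a criterion for an uncountable family of operators to share a frequently universal vector, and two criteria that rule out common upper frequently hypercyclic and common frequently hypercyclic vectors. We give short, self-contained proofs of these three theorems, under weaker hypotheses. Each non-existence criterion follows from one integration over the parameter set, with no regularity assumption on the growth function. The existence criterion follows by running the classical construction of a frequently universal vector on a list of pairs, each made of a target and a parameter. No covering of the parameter set is needed, and this set may be unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a separable $F$-space and let $T$ be an \emph{operator} on $X$, that is, a continuous linear map. Linear dynamics sorts the vectors $u\in X$ according to the size of their return sets $\{n\in\N_0:T^nu\in V\}$, where $\N_0=\N\cup\{0\}$ and $V$ ranges over the non-empty open subsets of $X$. The size of a set $E\subset\N_0$ is measured by its lower and upper densities
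\[
\underline d(E)=\liminf_{N\to\infty}\frac{\#(E\cap[0,N])}{N+1},
\qquad
\overline d(E)=\limsup_{N\to\infty}\frac{\#(E\cap[0,N])}{N+1}.
\]
The vector $u$ is \emph{hypercyclic} if all its return sets are non-empty, \emph{upper frequently hypercyclic} if they all have positive upper density, and \emph{frequently hypercyclic} if they all have positive lower density. We write $\mathcal UFHC(T)$ and $FHC(T)$ for the last two sets of vectors. When the powers $T^n$ are replaced by a sequence of operators $T_n:X\to Y$, the last notion is called \emph{frequent universality}. Given a family indexed by a set $\Lambda$, one looks for \emph{common} vectors, which have the chosen property for every $\lambda\in\Lambda$.

Abakumov and Gordon \cite{AG} found a common hypercyclic vector for the multiples $\lambda B$, $\lambda>1$, of the backward shift on $\ell^2$, and Costakis and Sambarino \cite{CS} gave a general criterion for families indexed by an interval. Obstructions coming from the size of $\Lambda$ go back to an example of Borichev reported in \cite{AG}, and were developed by Bayart, Costa Jr.\ and Menet \cite{BCM}. Mestiri \cite{Mes} proved an existence criterion for common upper frequent hypercyclicity. For frequent hypercyclicity, Bayart and Grivaux \cite{BG} showed that uncountably many positive multiples of $B$ never share a vector. Charpentier, Ernst, Mestiri and Mouze \cite{CEMM} then extended the Frequent Universality Criterion of Bonilla and Grosse-Erdmann \cite{BGE} to countable families; see also the probabilistic work of Mouze and Munnier \cite{MM}.

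Costa Jr., Ernst, Mestiri and Mouze \cite{Source} organize these problems around a function $F$. Roughly speaking, $1/F(n)$ is the distance by which one may move the parameter without much changing the $n$-th point of an orbit. Their two non-existence criteria assume that the parameters for which $T_\lambda^nu$ lies in a suitable open set have measure $O(1/\psi(n))$; in dimension $s$ one takes $\psi=F^s$. If $\sum_k1/\psi(\gamma^k)$ converges for some integer $\gamma\geq2$, there is no common upper frequently hypercyclic vector \cite[Theorem 3.12]{Source}. If $\psi$ tends to infinity, there is no common frequently hypercyclic vector \cite[Theorem 3.22]{Source}. Both statements also require a doubling condition and a differential inequality on $\psi$. Their proofs extend a method from Mestiri's thesis, and use a chain of lemmas \cite[3.7--3.11]{Source} to build a sequence of time scales and a nested sequence of parameter sets.

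\begin{question}\label{Q:neg}
Can the non-existence criteria be read off directly from the measure estimate, with no regularity assumption on $\psi$?
\end{question}

The result that \cite{Source} calls its main theorem goes in the opposite direction. It produces a common frequently universal vector for a family indexed by a bounded subset of $\R^d$, in the regime where $F$ is bounded \cite[Theorem 4.2]{Source}. The proof chooses a finite covering of $\Lambda$ for each target vector, takes a doubly indexed family of sets of integers from \cite[Lemma 2.2]{CEMM}, and estimates a triple series in several pieces, with tolerances that depend on the sizes of the coverings.

\begin{question}\label{Q:pos}
Does the existence criterion need coverings of the parameter set at all?
\end{question}

In Section~\ref{sec:neg} we answer Question~\ref{Q:neg} in the affirmative. For upper density we integrate the sum of the reciprocals of the return times, and for lower density we apply Fatou's lemma. These two computations replace the whole inductive construction. We also show that the fractal applications in \cite{Source} need neither self-similarity nor the Open Set Condition.

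In Section~\ref{sec:pos} we answer Question~\ref{Q:pos} in the negative. We keep the classical scheme of \cite{BG,BGE}, on which the proof in \cite{Source} is also built, and apply it to a single list of pairs (target, parameter). One estimate then controls all the error terms, and the only combinatorial fact required is proved in a few lines. Section~\ref{sec:end} contains some closing comments. We do not revisit the results of \cite{Source} on ordinary hypercyclicity or on pairs of weighted shifts.

Throughout, $\|\cdot\|$ denotes an $F$-norm defining the topology of the space at hand, and $n\gg1$ means ``for all sufficiently large $n$''. The proofs of the three theorems use no result from linear dynamics.

\section{Non-existence results}\label{sec:neg}

\begin{notation}\label{not}
In this section, $X$ is a separable $F$-space, $\Lambda$ is a Borel subset of $\R^d$, and $(T_\lambda)_{\lambda\in\Lambda}$ is a family of operators on $X$ such that $\lambda\mapsto T_\lambda u$ is continuous for each $u\in X$. For $u\in X$ and an open set $V\subset X$, put
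\[
N_\lambda(u,V)=\{n\in\N_0:T_\lambda^nu\in V\},
\qquad
\Lambda_n(u,V)=\{\lambda\in\Lambda:T_\lambda^nu\in V\}.
\]
Given a Borel measure $\Mes$ on $\Lambda$ and a function $\psi:\N\to(0,+\infty)$, we consider the following hypothesis:
\begin{equation}\label{H}\tag{H}
\begin{gathered}
\text{for each $u\in X$ there are a non-empty open set $V\subset X$ and $c>0$}\\
\text{such that}\quad \Mes\big(\Lambda_n(u,V)\big)\leq \frac{c}{\psi(n)}\quad\text{for } n\gg1.
\end{gathered}
\end{equation}
\end{notation}

The sets $\Lambda_n(u,V)$ are measurable. Indeed, if $\lambda_k\to\lambda$ in $\Lambda$, the operators $T_{\lambda_k}$ converge pointwise, so they are equicontinuous by the Banach--Steinhaus theorem. Thus $v_k\to v$ implies $T_{\lambda_k}v_k\to T_\lambda v$. By induction on $n$, the map $\lambda\mapsto T_\lambda^nu$ is continuous, and $\Lambda_n(u,V)$ is open in $\Lambda$.

\subsection{Upper frequent hypercyclicity and size of the parameter set}

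The next statement contains \cite[Theorem 3.12]{Source}, where it is also assumed that $\Mes(\Lambda)$ is finite and that $\psi$ satisfies conditions (I)--(III) of \cite[Notation 3.3]{Source}.

\begin{theorem}\label{thm:ufhc}
Assume \eqref{H}, where $\psi$ is non-decreasing and $\sum_{k\geq1}1/\psi(\gamma^k)<+\infty$ for some integer $\gamma\geq2$. Then, for each $u\in X$, we have $u\notin\mathcal UFHC(T_\lambda)$ for $\Mes$-almost every $\lambda$. In particular, if $\Mes(\Lambda)>0$, the family has no common upper frequently hypercyclic vector.
\end{theorem}

\begin{proof}
Fix $u$, take $V$ and $c$ from \eqref{H}, and choose $k_0\geq1$ so that the bound in \eqref{H} holds for $n\geq n_0:=\gamma^{k_0}$. Integrating term by term, then grouping the $(\gamma-1)\gamma^k$ integers of each interval $[\gamma^k,\gamma^{k+1})$, we get
\[
\int_\Lambda\ \sum_{\substack{n\in N_\lambda(u,V)\\ n\geq n_0}}\frac1n\ d\Mes(\lambda)
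=\sum_{n\geq n_0}\frac{\Mes(\Lambda_n(u,V))}{n}
\leq\sum_{k\geq k_0}\frac{c(\gamma-1)}{\psi(\gamma^k)}<+\infty .
\]
So, for almost every $\lambda$, the positive elements of $E=N_\lambda(u,V)$ have a finite sum of reciprocals. Such a set has density zero: for $1\leq M<N$,
\[
\frac{\#(E\cap[0,N])}{N+1}\leq\frac{M+1}{N+1}+\sum_{n\in E,\ n>M}\frac1n ,
\]
and it suffices to let $N\to\infty$ and then $M\to\infty$. Hence $u\notin\mathcal UFHC(T_\lambda)$.
\end{proof}

\begin{remark}
The last step is a special case of Kronecker's lemma, and pairing it with term-by-term integration is a standard way of proving strong laws of large numbers. A first-moment bound already appears in \cite[Lemma 3.10]{Source}, where it is applied to one block of times after another. The weight $1/n$ treats all the blocks at once.
\end{remark}

In applications one estimates the diameter of $\Lambda_n(u,V)$. In \cite[Lemma 3.13]{Source}, such an estimate is converted into \eqref{H} for self-similar sets with the Open Set Condition. For general sets we can use Frostman's lemma \cite[Theorem 8.8]{Mat}: if a Borel set $\Lambda\subset\R^d$ has positive $s$-dimensional Hausdorff measure $\Hs(\Lambda)$, then it carries a non-zero finite Borel measure $\Mes$ with $\Mes(B(x,r))\leq r^s$ for all closed balls $B(x,r)$.

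\begin{corollary}\label{cor:dim}
Let $s>0$ with $\Hs(\Lambda)>0$, and let $F:\N\to(0,+\infty)$ be non-decreasing with $\sum_kF(2^k)^{-s}<+\infty$. Suppose that for each $u\in X$ there are a non-empty open set $V$ and $C>0$ such that $\diam\Lambda_n(u,V)\leq C/F(n)$ for $n\gg1$. Then the family has no common upper frequently hypercyclic vector.
\end{corollary}

\begin{proof}
For $n\gg1$, the set $\Lambda_n(u,V)$ lies in a closed ball of radius $C/F(n)$. Hence Frostman's measure satisfies \eqref{H} with $\psi=F^s$, and Theorem~\ref{thm:ufhc} applies.
\end{proof}

\begin{example}
Let $T$ be an operator on a separable Banach space $X\neq\{0\}$, and let $\Lambda\subset(0,+\infty)^d$ be any Borel set of positive Hausdorff dimension. Then the operators $\lambda(1)T\times\dots\times\lambda(d)T$ on $X^d$, $\lambda\in\Lambda$, have no common upper frequently hypercyclic vector. This extends \cite[Theorem 3.16]{Source}.

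Indeed, after passing to a subset, we may assume that $\Lambda\subset(0,b]^d$ and $\Hs(\Lambda)>0$ for some $b,s>0$. Let $V=\{v\in X^d:1<\|v_i\|<2\text{ for all }i\}$. If $\lambda,\mu\in\Lambda_n(u,V)$ with $n\geq1$, then $1/2<(\lambda(i)/\mu(i))^n<2$ for each $i$, so that
\[
|\lambda(i)-\mu(i)|\leq b\,|\log\lambda(i)-\log\mu(i)|\leq\frac{b\log2}{n}.
\]
Corollary~\ref{cor:dim} applies with $F(n)=n$.
\end{example}

\subsection{Frequent hypercyclicity}

The next statement contains \cite[Theorem 3.22]{Source}, where $\Lambda$ is an interval of finite measure and $\psi$ is non-decreasing and subject to (I)--(III).

\begin{theorem}\label{thm:fhc}
Assume \eqref{H}, where $\psi(n)\to+\infty$. Then, for each $u\in X$, we have $u\notin FHC(T_\lambda)$ for $\Mes$-almost every $\lambda$. In particular, if $\Mes(\Lambda)>0$, the family has no common frequently hypercyclic vector.
\end{theorem}

\begin{proof}
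Fix $u$, and take $V$, $c$ and $n_0\geq1$ so that the bound in \eqref{H} holds for $n\geq n_0$. Removing finitely many integers does not change a density, so Fatou's lemma gives
\[
\int_\Lambda\underline d\big(N_\lambda(u,V)\big)\,d\Mes(\lambda)
\leq\liminf_{N\to\infty}\frac1{N+1}\sum_{n=n_0}^N\Mes\big(\Lambda_n(u,V)\big)
\leq\lim_{N\to\infty}\frac1{N+1}\sum_{n=n_0}^N\frac{c}{\psi(n)}=0 .
\]
Hence $\underline d(N_\lambda(u,V))=0$ for almost every $\lambda$.
\end{proof}

\section{Common frequent universality for uncountable families}\label{sec:pos}

We start with the sets of times. The lemma below is classical. The formula for $n_k$ is the one in \cite[Lemma 9.5]{GP}, and our choice of $\nu_k$ is, up to a shift of the index, that of Ernst and Mouze \cite[Section 2]{EM}. They estimate $n_k$ sharply, but a crude bound is enough here.

\begin{lemma}\label{lem:sets}
There are pairwise disjoint sets $A_r\subset\N$, $r\geq1$, of positive lower density, such that $\min A_r\geq r$, and $|n-m|\geq r+t$ whenever $n\in A_r$, $m\in A_t$ and $n\neq m$.
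\end{lemma}

\begin{proof}
For $k\geq1$, let $\nu_k$ be the number of terms of $1,2,4,8,\dots$ that divide $k$, and put
\[
n_k=2(\nu_1+\dots+\nu_{k-1})+\nu_k,\qquad A_r=\{n_k:\nu_k=r\}.
\]
Then $n_k\geq\nu_k$, and $n_l-n_k\geq\nu_k+\nu_l$ for $k<l$. This gives everything except the density. Now $\nu_1+\dots+\nu_k=\sum_{i\geq0}\lfloor k/2^i\rfloor\leq2k$, so $n_k\leq4k$. The integers $k$ with $\nu_k=r$ are the odd multiples of $2^{r-1}$, which have density $2^{-r}$. Hence $\underline d(A_r)\geq2^{-r}/4$.
\end{proof}

As in \cite{CEMM,Source}, a family of series $\sum_nz_{\alpha,n}$ is said to converge \emph{unconditionally, uniformly in $\alpha$}, if for each $\veps>0$ there is $N$ such that $\|\sum_{n\in G}z_{\alpha,n}\|\leq\veps$ for all $\alpha$ and all finite sets $G\subset[N,+\infty)$ of integers. Finite sums are completed with zeros. The following is \cite[Theorem 4.2]{Source}, without the assumption that $\Lambda$ is bounded.

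\begin{theorem}\label{thm:exist}
Let $X$ be an $F$-space, $Y$ a separable $F$-space and $\Lambda$ a non-empty subset of $\R^d$. For $\lambda\in\Lambda$ and $n\in\N_0$, consider operators $T_{\lambda,n}:X\to Y$ and maps $S_{\lambda,n}:Y_0\to X$, where $Y_0$ is dense in $Y$. Suppose that each $y\in Y_0$ has the following properties.
\begin{enumerate}[$(1)$]
\item $\sum_{n\geq0}T_{\lambda,m}S_{\mu,m+n}y$ converges unconditionally, uniformly in $m\in\N_0$ and $\lambda,\mu\in\Lambda$.
\item $\sum_{n=0}^mT_{\lambda,m}S_{\mu,m-n}y$ converges unconditionally, uniformly in $m\in\N_0$ and $\lambda,\mu\in\Lambda$.
\item $\sum_{n\geq0}S_{\mu,n}y$ converges unconditionally, uniformly in $\mu\in\Lambda$.
\item Given $\veps>0$, there are $\delta>0$ and $M\in\N$ such that $\|T_{\lambda,n}S_{\mu,n}y-y\|\leq\veps$ whenever $n\geq M$ and $\lambda,\mu\in\Lambda$ satisfy $\|\lambda-\mu\|_\infty\leq\delta$.
\end{enumerate}
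Then some $x\in X$ is frequently universal for every sequence $(T_{\lambda,n})_n$, $\lambda\in\Lambda$.
\end{theorem}

\begin{proof}
Choose countable dense sets $D\subset Y_0$ and $\Lambda'\subset\Lambda$, and let $(y_j,\mu_j)_{j\geq1}$ run through $D\times\Lambda'$, taking each value infinitely often. For $G\subset\N_0$, put
\[
x_j(G)=\sum_{n\in G}S_{\mu_j,n}y_j ;
\]
this series converges by (3). By (1)--(3), there are positive integers $N_1<N_2<\cdots$ such that, for all $i\leq j$, $\lambda\in\Lambda$, $m\in\N_0$ and $G\subset\N_0$,
\begin{align}
\|x_i(G)\|&\leq2^{-j}&&\text{if $n\geq N_j$ for all $n\in G$},\label{eq:a}\\
\|T_{\lambda,m}x_i(G)\|&\leq2^{-j}&&\text{if $|n-m|\geq N_j$ for all $n\in G$}.\label{eq:b}
\end{align}
For finite $G$, we obtain \eqref{eq:b} by applying (1) to the part of $G$ above $m$ and (2) to the part below $m$, each with $\veps=2^{-j-1}$. Both bounds pass to infinite $G$ by continuity.

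Let $E_j=A_{N_j}$ be given by Lemma~\ref{lem:sets}, and define
\[
x=\sum_{j\geq1}x_j(E_j).
\]
This series converges, since $\|x_j(E_j)\|\leq2^{-j}$ by \eqref{eq:a}. If $m\in E_j$, then $m$ lies in no other $E_i$, so
\[
x=S_{\mu_j,m}y_j+\sum_{i\geq1}x_i(E_i\setminus\{m\}).
\]
All points of $E_i\setminus\{m\}$ are at distance at least $N_{\max(i,j)}$ from $m$. Therefore \eqref{eq:b} gives
\begin{equation}\label{eq:key}
\|T_{\lambda,m}x-T_{\lambda,m}S_{\mu_j,m}y_j\|\leq\sum_{i\geq1}2^{-\max(i,j)}=(j+1)2^{-j}
\qquad(\lambda\in\Lambda,\ m\in E_j).
\end{equation}

Now fix $\lambda\in\Lambda$, $y\in D$ and $\veps>0$. Take $\delta$ and $M$ from (4), and $\mu\in\Lambda'$ with $\|\lambda-\mu\|_\infty\leq\delta$. The pair $(y,\mu)$ occurs infinitely often in our list, so it equals $(y_j,\mu_j)$ for some $j$ with $N_j\geq M$ and $(j+1)2^{-j}\leq\veps$. By (4) and \eqref{eq:key}, we have $\|T_{\lambda,m}x-y\|\leq2\veps$ for all $m\in E_j$. Since $\underline d(E_j)>0$ and $D$ is dense in $Y$, the vector $x$ is frequently universal for $(T_{\lambda,n})_n$.
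\end{proof}

\begin{remark}
The proof uses less than we assumed. Each $N_j$ involves only $\mu_1,\dots,\mu_j$, so (1)--(3) need not be uniform in $\mu$. Condition (4) is used only in the last paragraph, after $\lambda$ has been fixed, so $\delta$ and $M$ may depend on $\lambda$. Finally, $\Lambda$ may be any separable metric space.
\end{remark}

\section{Concluding remarks and an open problem}\label{sec:end}

\subsection{Common upper frequent hypercyclicity}

The proof of Theorem~\ref{thm:ufhc} explains the series $\sum_k1/\psi(\gamma^k)$: it is the Cauchy condensation of $\sum_n1/(n\psi(n))$. Measure estimates alone cannot give a better threshold. To see this, let $\psi$ be non-decreasing with $\sum_k1/\psi(2^k)=+\infty$. Choose intervals $J_k$ of length $1/\psi(2^k)$ that cover each point of $[0,1]$ infinitely often, and put $I_n=J_k$ for $2^{k-1}<n\leq2^k$. Then $I_n$ has length at most $1/\psi(n)$, yet $\{n:\lambda\in I_n\}$ has upper density at least $1/2$ for every $\lambda\in[0,1]$. This matches the divergence condition in Mestiri's existence criterion \cite{Mes}.

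In \cite[Question 12]{Source} it is asked what could replace the Open Set Condition. Corollary~\ref{cor:dim} shows that $\Hs(\Lambda)>0$ is enough. Our arguments do not address existence in higher dimension, and we leave open the following quantitative form of \cite[Question 11]{Source}.

\begin{question}
For families indexed by a cube of $\R^d$, $d\geq2$, is there an analogue of Mestiri's criterion in which the growth condition is $\sum_kF(2^k)^{-d}=+\infty$?
\end{question}

\subsection{Common frequent hypercyclicity}

The proofs of Theorems~\ref{thm:fhc} and~\ref{thm:exist} show why bounded growth is the dividing line. Under condition (4), a single set $E_j$ of positive lower density serves a whole neighbourhood of $\mu_j$ for a given target and tolerance, and countably many such sets serve all of $\Lambda$. If instead the set of parameters served at time $n$ has measure tending to zero, Fatou's lemma leaves almost every parameter with a return set of lower density zero.

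\end{document}
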